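# The estimation rate of a finite mixture at every mixing distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinrich and Kahn showed that a mixing distribution with at most $k$ atoms can be estimated at rate $n^{-1/(4(k-k_0)+2)}$ near a fixed distribution with $k_0$ atoms. This is a worst case over a neighbourhood, and its constant depends on the centre in an unspecified way. We determine the local minimax rate at each individual mixing distribution $G$, as an explicit function of its atoms, its weights and $n$. The upper and lower bounds are non-asymptotic and hold for every Wasserstein distance $W_p$. Their constants do not depend on the weights or the separations, which may be arbitrarily small. The minimum distance estimator attains the rate at all $G$ simultaneously. As an application we find the sharp dependence on separation and minimal weight, improving bounds of Wu and Yang and, in dimension one, of Nguyen, Le, Rinaldo and Ho.

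## 1. Setting and previous results

Let $\Theta=[-1,1]$; any compact interval reduces to this one. Let $f(\cdot,\theta)$, $\theta\in\Theta$, be densities on $\mathbb R$ with respect to a $\sigma$-finite measure written $dx$, with distribution functions $F(\cdot,\theta)$.

Fix $k\ge2$, and let $\mathcal G_k$ be the set of probability measures on $\Theta$ with at most $k$ atoms. For $G\in\mathcal G_k$, the mixture has density $f_G$ and distribution function $F_G$. We observe $n$ independent draws from it, with empirical distribution function $F_n$. The minimum distance estimator $\widehat G_n$ minimises $\|F_H-F_n\|_\infty$ over $H\in\mathcal G_k$.

Write $\ell=k-k_0$. The best previous results are the following.

* **Heinrich and Kahn [1]** proved that the local minimax rate around a fixed $G_0$ with $k_0$ atoms is $n^{-1/(4\ell+2)}$, and that the global rate is $n^{-1/(4k-2)}$. The journal version gives the local upper bound in $W_{2\ell+1}$.
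* **Wu and Yang [2, Theorem 2]** treated Gaussian location mixtures with $k_0$ clusters that are $\gamma$-separated and have mass at least $w$. They obtained the $W_1$ bound $(\gamma^{2-2k_0}n^{-1/2})^{1/(2\ell+1)}$, provided $\gamma w\gtrsim n^{-1/(4k-2)}$.
* **Doss, Wu, Yang and Zhou [3]** and **Wei, Mukherjee and Nguyen [4]** extended worst-case rates to several dimensions. They also compared distances between mixtures with distances between moments.
* **Manole and Ho [5]**, **Hundrieser et al. [6]** and **Le et al. [7]** introduced finer losses, whose exponents count the atoms near each atom of a reference measure.
* **Nguyen, Le, Rinaldo and Ho [8]** treated Gaussian location mixtures in any dimension. For $k$ atoms with separation $\gamma$ and minimal weight $w$, they bounded $W_1$ by a multiple of $w^{-1}\gamma^{-(4k-3)}$ times the Hellinger distance. For a single cluster the factor improves to $w^{-1}\gamma^{-(2k-1)}$.

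These results are upper bounds, or are sharp for the worst member of a class. To my knowledge, matching bounds at each individual $G$, with uniform constants, were not known. We prove such bounds.

**Notation.** Constants, including those hidden in $\lesssim$ and $\asymp$, depend only on $k$, with two exceptions. In lower bounds they may depend on a margin $\eta\in(0,1]$. In statistical statements they may depend on the family $f$. They never depend on $G$, $n$ or $p\in[1,\infty)$.

We call $G$ *$\eta$-interior* if its atoms lie in $[-1+\eta,1-\eta]$. We write $\langle\nu,q\rangle=\int q\,d\nu$ and
$$m(G,H)=\max_{1\le j\le 2k-1}|\langle G-H,t^j\rangle| .$$

## 2. Results

### 2.1 The rate

Let $G=\sum_i w_i\delta_{x_i}\in\mathcal G_k$, with distinct atoms and positive weights, and let $0<\varepsilon\le1/k$. We first select the atoms that are visible at noise level $\varepsilon$.

For a nonempty index set $J$, put
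$$P(x)=\prod_{j\in J}(x-x_j),\qquad L_j(x)=\frac{P(x)}{P'(x_j)(x-x_j)},\qquad \tau_j=\frac{\varepsilon}{w_jP'(x_j)^2}.$$
Call $J$ a *skeleton* if, for all $j\in J$ and $i\notin J$,
$$\tau_j\le1,\qquad w_iP(x_i)^2\le\varepsilon,\qquad w_iL_j(x_i)^2\le w_j. \tag{1}$$

A skeleton always exists. Take a nonempty $J$ that maximises
$$\prod_{j\in J}\frac{w_j}{\varepsilon}\prod_{i,j\in J,\ i<j}(x_i-x_j)^2 .$$
The three inequalities say that deleting, adding or exchanging an atom does not increase this product. If $|J|=1$, the first one holds because the chosen atom is a heaviest one, so that $w_j\ge1/k\ge\varepsilon$.

Fix any skeleton; the results hold for every choice. Call it *full* if $|J|=k$. Set $\chi=0$ if it is full and $\chi=1$ otherwise. Define
$$d(x)=\min_{j\in J}|x-x_j|,\qquad T(x)=\sum_{j\in J}\frac{\tau_j}{x-x_j},$$
$$V(x)=\chi+\sum_{j\in J}\frac{\tau_j}{(x-x_j)^2},\qquad \Lambda(x)=\frac{\varepsilon}{P(x)^2V(x)}.$$
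The function $P^2V$ is a positive polynomial, so $\Lambda$ is continuous on $\mathbb R$.

A point $x\in\Theta$ with $d(x)>0$ is *active* if the skeleton is not full, or if $|T(x)|\ge1$. A *midpoint* is the midpoint of two consecutive skeleton atoms. Put
$$M(x)=\begin{cases}\Lambda(x)&\text{if $x$ is active},\\ \min\{\Lambda(x),\ \varepsilon d(x)/P(x)^2\}&\text{if $x$ is a midpoint that is not active},\\ 0&\text{otherwise.}\end{cases}$$
The rate is
$$\boxed{\ \rho_p(G,\varepsilon)=\sup_{x\in\Theta}\ d(x)\,M(x)^{1/p}.\ }$$
Informally, $M(x)$ is the mass that can be moved to or across $x$ without being detected.

### 2.2 The main theorem

We use one assumption for each direction.

**(I)** The map $\theta\mapsto F(\cdot,\theta)$ is $C^{2k-1}$ for the supremum norm. For distinct $\theta_1,\dots,\theta_s$ and positive integers $n_1+\dots+n_s=2k$, the functions $\partial_\theta^jF(\cdot,\theta_i)$, $0\le j<n_i$, are linearly independent.

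**(S)** For almost every $x$, the function $f(x,\cdot)$ is positive and $C^{2k-1}$. For $1\le j\le2k-1$,
$$\sup_{\theta,\theta'\in\Theta}\int\frac{(\partial_\theta^jf(x,\theta))^2}{f(x,\theta')}\,dx<\infty .$$

Assumption (I) is a weak form of the strong identifiability assumption B($2k$) of [1]. Both assumptions hold for Gaussian location mixtures, and for Poisson mixtures with means in a compact subinterval of $(0,\infty)$.

For $0<\alpha\le1/8$ put $\varepsilon_n=\sqrt{\log(1/\alpha)/n}$. Define a neighbourhood of $G$ at the scale of the noise, and a confidence set:
$$\mathcal N_n(G)=\{H\in\mathcal G_k:\|F_H-F_G\|_\infty\le\varepsilon_n\},\qquad \mathcal C_n=\{H\in\mathcal G_k:\|F_H-F_n\|_\infty\le\varepsilon_n\}.$$

**Theorem 1.** There are constants $c,C>0$ and $0<\kappa\le K$ such that the following holds for all $G\in\mathcal G_k$ and $p\ge1$, whenever $K\varepsilon_n\le1/k$.

(a) Assume (I). Under every $G'\in\mathcal N_n(G)$, with probability at least $1-\alpha$, we have $G'\in\mathcal C_n$ and
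$$W_p(\widehat G_n,G')\le\operatorname{diam}_{W_p}\mathcal C_n\le C\rho_p(G,K\varepsilon_n).$$

(b) Assume (S), and let $G$ be $\eta$-interior. There is $H\in\mathcal N_n(G)$ such that every estimator $\widetilde G$ satisfies
$$\max_{G'\in\{G,H\}}\mathbb P_{G'}\big(W_p(\widetilde G,G')\ge c\rho_p(G,\kappa\varepsilon_n)\big)>\alpha .$$
Moreover, every confidence set with coverage $1-\alpha$ throughout $\mathcal G_k$ has $W_p$-diameter at least $c\rho_p(G,\kappa\varepsilon_n)$, with $\mathbb P_G$-probability at least $3/8$.

So the local minimax error at $G$ is $\rho_p(G,\varepsilon_n)$, up to a constant factor in the error and a constant factor in the sample size. Example 1 shows that the second factor cannot be absorbed into the first. The measure $G$ may depend on $n$ in any way.

Benchmarking by a modulus of continuity and a hardest local alternative follows Donoho and Liu [9] and Cai and Low [10]. The new step is the evaluation of that modulus.

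**Theorem 2.** Let $G\in\mathcal G_k$, $0<\varepsilon\le1/k$ and $p\ge1$.

(a) Every $H\in\mathcal G_k$ with $m(G,H)\le c\varepsilon$ satisfies $W_p(G,H)\le C\rho_p(G,\varepsilon)$.

(b) If $G$ is $\eta$-interior, some $H\in\mathcal G_k$ satisfies $m(G,H)\le C\varepsilon$ and $W_p(G,H)\ge c\rho_p(G,\varepsilon)$.

### 2.3 A closed form for $W_1$

For $i\in J$, with sums over $j\in J\setminus\{i\}$, put
$$s_i=\Big(\frac{\chi}{\tau_i}+\sum_{j\ne i}\frac{1+\tau_j/\tau_i}{(x_i-x_j)^2}\Big)^{-1/2},\qquad b_i=\sum_{j\ne i}\frac{\tau_j}{x_i-x_j}.$$
Let $r_i=\min(s_i,\tau_i)$ if the skeleton is full and $|b_i|<1$. Let $r_i=s_i$ otherwise.

**Theorem 3.** For $p=1$, Theorems 1 and 2 hold with $\rho_1$ replaced by
$$\rho^*(G,\varepsilon)=\max_{i\in J}w_ir_i .$$
If the skeleton is not full, this version of Theorem 2(a) holds for every probability measure $H$ on $\Theta$, atomic or not.

For a fixed $G$ and $\varepsilon\to0$, the formula gives $\varepsilon\max_iP'(x_i)^{-2}$ if $G$ has $k$ atoms. If $G$ has fewer atoms, it is asymptotic to $\sqrt\varepsilon\max_i\sqrt{w_i}/|P'(x_i)|$. Before these limits are reached, the behaviour can be quite different.

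**Example 1 (the rate jumps).** Let $k=2$ and $G=(1-w)\delta_0+w\delta_\Delta$, with $0<w,\Delta\le1/2$. If $\varepsilon>w\Delta^2$, the atom $0$ alone is a skeleton. Otherwise we take the full skeleton, and the atom $0$ has $s_i=\sqrt w\,\Delta$ and $|b_i|=\varepsilon/(w\Delta^3)$. Hence
$$\rho^*\asymp\begin{cases}\sqrt\varepsilon&\text{if }\varepsilon>w\Delta^2,\\ \sqrt w\,\Delta&\text{if }w\Delta^3\le\varepsilon\le w\Delta^2,\\ \varepsilon/\Delta^2&\text{if }\varepsilon<w\Delta^3.\end{cases}$$
At $n\asymp w^{-2}\Delta^{-6}$, multiplying the sample size by a constant lowers the optimal error from $\sqrt w\,\Delta$ to $w\Delta$.

**Example 2 (orders of magnitude do not determine the rate).** Let $k=3$, $\Delta\to0$, $\varepsilon\asymp\Delta^{13/2}$, and
$$G_a=\Delta^2\delta_{-\Delta}+(1-2\Delta^2)\delta_0+\Delta^2\delta_{a\Delta},\qquad a\in\{1,2\}.$$
The skeleton is full, and the outer atoms contribute $O(\Delta^3)$ to $\rho^*$. The central atom has $\tau_i\asymp\Delta^{5/2}$ and $s_i\asymp\Delta^2$. It has $b_i=0$ if $a=1$, and $b_i\asymp\Delta^{-1/2}$ if $a=2$. Therefore
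$$\rho^*(G_1,\varepsilon)\asymp\Delta^{5/2},\qquad \rho^*(G_2,\varepsilon)\asymp\Delta^2.$$
So no formula that uses only the orders of magnitude of the weights and distances can be sharp at every $G$.

### 2.4 Sharp dependence on separation and weight

Let $2\le k_0\le k$ and $\ell=k-k_0$. Let $\mathcal S(\gamma,w)$ be the set of $G\in\mathcal G_k$ that have $k_0$ atoms of mass at least $w$ at mutual distances at least $\gamma$. The other atoms are unrestricted. Put
$$\Omega_p(\delta)=\sup\{W_p(G,H):\ G\in\mathcal S(\gamma,w),\ H\in\mathcal G_k,\ m(G,H)\le\delta\}.$$

**Theorem 4.** There are constants $c,B,\gamma_0>0$ with the following property. Let $0<\gamma\le\gamma_0$, $0<w\le1/k$, $0<\delta\le\gamma_0^{2k-1}$ and $1\le p\le2\ell+1$. Put $u=\delta/\gamma^{2k-1}$. Then
$$\Omega_p(\delta)\asymp\begin{cases}\gamma\,u^{1/(2\ell+1)}&\text{if }u\le cw,\\ \gamma\,u^{1/(2\ell+2)}&\text{if }Bw\le u\le1,\\ \gamma\,u^{1/(2k-1)}&\text{if }u\ge1.\end{cases}$$
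The upper bound in the second line holds for every $u$.

With $\delta\asymp n^{-1/2}$, this is the largest local minimax error over $G\in\mathcal S(\gamma,w)$, in the sense of Theorem 1. The alternative $H$ need not belong to $\mathcal S(\gamma,w)$. We compare with earlier work.

* **Comparison with [1].** A small $W_1$-ball around a fixed $G_0$ with $k_0\ge2$ atoms lies in some $\mathcal S(\gamma,w)$. There the first line gives $W_{2\ell+1}^{2\ell+1}\le C(G_0)\,m$. Together with Lemma 8 and $\mathbb E\|F_n-F_G\|_\infty\lesssim n^{-1/2}$, this recovers the local upper bound of [1]. The case $k_0=1$ is inequality (10) below.
* **Comparison with [2].** The first line is the rate of Wu and Yang. They require $n\gtrsim w^{-(4k-2)}\gamma^{-(4k-2)}$. We require only $n\gtrsim w^{-2}\gamma^{-(4k-2)}$. The second line shows that this threshold is sharp, and gives the rate below it.
* **Comparison with [8].** For $k_0=k$, the theorem gives
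$$W_1(G,H)\lesssim w^{-1/2}\gamma^{-(2k-2)}\,m(G,H).$$
Indeed, $\sqrt u\lesssim u/\sqrt w$ when $u>cw$, and the bound is trivial when $m(G,H)>\gamma_0^{2k-1}$. Taking $u=Bw$ shows that both exponents are optimal. Under (I) and (S), Lemma 8 shows that $m$ is comparable to the Hellinger distance. So in dimension one this improves both factors quoted from [8], in $w$ and in $\gamma$.

## 3. Three lemmas

We use two elementary facts throughout. All norms on polynomials of degree at most $2k$ are equivalent. Monic polynomials of such degree with roots in $\Theta$ have bounded coefficients.

For $G\ne H$ in $\mathcal G_k$, let $z_1<\dots<z_N$ be the points of the union of the supports, and let $R(t)=\prod_i(t-z_i)$. A *gap* is an interval $(a,b)=(z_l,z_{l+1})$. We write $r=b-a$ for its length, and $D$ for the constant value of $(G-H)((-\infty,x])$ on it.

**Lemma 5.**

(a) $\displaystyle\max_{\rm gaps}r|D|^{1/p}\le W_p(G,H)\le2k^3\max_{\rm gaps}r|D|^{1/p}$.

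(b) If $x\in[a+r/4,\,b-r/4]$, then
$$|D|\lesssim \frac{r\,m(G,H)}{|R(x)|}.\tag{2}$$
If $N=2k$ and the moments of $G$ and $H$ agree up to order $2k-2$, the two sides of (2) are comparable.

(c) In the upper bound (2), $R$ may be replaced by any monic polynomial of degree at most $2k$ that has all its roots in $\Theta$ and vanishes at $z_1,\dots,z_N$.

*Proof.* (a) Every coupling moves mass at least $|D|$ across a gap. This gives the first inequality.

The quantile coupling charges at most $k^2$ pairs $(s,t)$. Suppose it gives mass $v$ to a pair with $s\neq t$. Then every gap between $s$ and $t$ has $|D|\ge v$, and one of these gaps has length at least $|s-t|/(2k)$. Hence $W_p^p\le k^2(2k)^p\max r^p|D|$.

(b) As in [2], we interpolate a step function. Let $q$ be the polynomial of degree at most $N-1$ that equals $1$ at $z_1,\dots,z_l$ and $0$ at the other $z_i$. Then $D=\langle G-H,q\rangle$.

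By Rolle's theorem, $q'$ has a root $\xi_i$ in each of the other $N-2$ gaps. Since $q$ is not constant,
$$q'(t)=(N-1)\beta\prod_i(t-\xi_i),$$
where $\beta\ne0$ is the coefficient of $t^{N-1}$ in $q$. All nonconstant coefficients of $q$ are therefore $O(|\beta|)$, and so $|D|\lesssim|\beta|\,m(G,H)$. Under the additional hypothesis, $|D|=|\beta|\,m(G,H)$. It remains to show that $|\beta|\asymp r/|R(x)|$.

By Lagrange's formula and the residue theorem,
$$\beta=\sum_{i\le l}\frac1{R'(z_i)}=\frac1{2\pi}\int_{\mathbb R}\frac{dy}{R(x+\mathrm iy)}.$$
The factors at $a$ and $b$ give $|R(x+\mathrm iy)|\ge|R(x)|(1+y^2/r^2)$. Thus $|\beta|\le r/(2|R(x)|)$.

For the reverse bound, let $t\in(a,b)$. Bound $|t-\xi_i|$ by the distance from $t$ to the far end of the gap that contains $\xi_i$. These far ends are exactly the nodes $z\notin\{a,b\}$, and each satisfies $|t-z|\le4|x-z|$. Hence
$$1=\Big|\int_a^bq'\Big|\lesssim|\beta|\,r\,\frac{|R(x)|}{(x-a)(b-x)}\lesssim\frac{|\beta|\,|R(x)|}{r}.$$

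(c) Such a polynomial equals $R$ times a factor that is bounded on $\Theta$. ∎

For a finite positive measure $\mu$ on $\Theta$ with infinite support, the *Christoffel function* is
$$\lambda_\mu(x)=\min\{\langle\mu,q^2\rangle:\ \deg q\le k-1,\ q(x)=1\}.$$
We use two classical facts; see [11, Chapter I] or [12, Chapters 1–2].

* **Quadrature with a prescribed node.** For every real $y$ outside a finite set, there is a positive measure on $\mathbb R$ with $k$ atoms that has the same moments of orders $0,\dots,2k-2$ as $\mu$ and gives mass $\lambda_\mu(y)$ to $y$.
* **Chebyshev–Markov–Stieltjes inequality.** If a positive measure $\nu$ has the same moments of orders $0,\dots,2k-2$ as $\mu$, then $|(\mu-\nu)((-\infty,x])|\le\lambda_\mu(x)$ for all $x$.

Let $U$ be the uniform probability on $\Theta$, and write $\|q\|^2=\langle U,q^2\rangle$. From now on,
$$\mu=G+\varepsilon U .$$
This regularisation lets us turn approximate equality of moments into exact equality.

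**Lemma 6.**

(a) On $\Theta$ we have $\lambda_\mu\asymp\Lambda\gtrsim\varepsilon$.

(b) If $H$ is any probability measure on $\Theta$ with $m(G,H)\le c\varepsilon$, then $|(G-H)((-\infty,x])|\lesssim\Lambda(x)$ for all $x\in\Theta$.

*Proof.* (a) A polynomial of degree at most $k-1$ can be written uniquely as
$$q=\sum_{j\in J}q(x_j)L_j+Ph,\qquad \deg h\le k-1-|J|,$$
with $h=0$ if the skeleton is full. We claim that
$$\langle\mu,q^2\rangle\asymp\sum_{j\in J}w_jq(x_j)^2+\varepsilon\|h\|^2. \tag{3}$$

The bound $\gtrsim$ holds because $h$ is the quotient of $q$ by a monic polynomial with bounded coefficients, so that $\|h\|\lesssim\|q\|$.

For the bound $\lesssim$, the inequalities (1) give
$$\langle G,L_j^2\rangle\le kw_j,\qquad \varepsilon\|L_j\|^2\lesssim\frac{\varepsilon}{P'(x_j)^2}\le w_j,\qquad \langle\mu,P^2h^2\rangle\lesssim\varepsilon\|h\|^2 .$$
The triangle inequality in $L^2(\mu)$ then proves (3).

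The values $q(x_j)$ and the polynomial $h$ can be chosen independently. When $\chi=1$, we have $\max_h h(x)^2/\|h\|^2\asymp1$ on $\Theta$. So (3) and the Cauchy–Schwarz inequality, with its equality case, give
$$\frac1{\lambda_\mu(x)}=\max_q\frac{q(x)^2}{\langle\mu,q^2\rangle}\asymp\sum_{j\in J}\frac{L_j(x)^2}{w_j}+\chi\frac{P(x)^2}{\varepsilon}=\frac1{\Lambda(x)} .$$
Since all $\tau_j\le1$, the polynomial $P^2V$ is bounded on $\Theta$. Thus $\Lambda\gtrsim\varepsilon$.

(b) Let $\psi$ be the polynomial of degree at most $2k-2$ such that
$$\varepsilon\langle U,\psi q\rangle=\langle H-G,q\rangle\quad\text{whenever }\deg q\le2k-2 .$$
Then $\sup_\Theta|\psi|\lesssim m(G,H)/\varepsilon$. So $|\psi|\le1/2$ on $\Theta$ if $c$ is small.

The positive measures $H+\varepsilon U$ and $\mu'=G+\varepsilon(1+\psi)U$ have the same moments up to order $2k-2$. Also $\mu'\le2\mu$, so $\lambda_{\mu'}\le2\lambda_\mu$. The Chebyshev–Markov–Stieltjes inequality gives
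$$|(G-H)((-\infty,x])|\le2\lambda_\mu(x)+\varepsilon/2\lesssim\Lambda(x).\qquad∎$$

When the skeleton is full, $H$ has no spare atom. This restricts where its atoms can lie.

**Lemma 7.** Suppose the skeleton is full, $H\in\mathcal G_k$ and $m(G,H)\le c\varepsilon$. Let $Q$ be a monic polynomial of degree $k$ that has all its roots in $\Theta$ and vanishes on the support of $H$. Then $|Q(x)|\ge|P(x)|/2$ at every $x\in\Theta$ with $d(x)>0$ that is not active. In particular, every atom of $H$ is active or is an atom of $G$.

*Proof.* The polynomial
$$E(x)=\int Q(t)\,\frac{P(t)-P(x)}{t-x}\,d(G-H)(t)$$
has coefficients $O(m(G,H))$, because the integrand has degree at most $2k-1$ in $t$ and bounded coefficients. Also $E(x_j)=w_jQ(x_j)P'(x_j)$. Partial fractions give
$$\frac{Q(x)}{P(x)}-1=\sum_j\frac{\tau_jE(x_j)}{\varepsilon(x-x_j)}=\frac{E(x)}\varepsilon\,T(x)-\sum_j\frac{\tau_j}{\varepsilon}\,\frac{E(x)-E(x_j)}{x-x_j}.$$
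If $|T(x)|<1$, the right side is $O(m(G,H)/\varepsilon)$. Its absolute value is then at most $1/2$ when $c$ is small. ∎

## 4. Proof of Theorem 2

### Upper bound

Assume $H\neq G$. By Lemma 5(a), it suffices to find, for each gap $(a,b)$, a point $y$ such that
$$d(y)\gtrsim r\qquad\text{and}\qquad M(y)\gtrsim|D|. \tag{4}$$
Let $x=(a+b)/2$, so that $d(x)\ge r/2$.

If $x$ is active, take $y=x$ and use Lemma 6(b). This settles every gap when the skeleton is not full. Now suppose that the skeleton is full and $x$ is not active.

Suppose first that an endpoint $y\in\{a,b\}$ has $d(y)\ge r$. Then $y$ is an atom of $H$ but not of $G$, so it is active by Lemma 7. Lemma 6(b) and the continuity of $\Lambda$ give $|D|\lesssim\Lambda(y)=M(y)$. This is (4).

It remains to treat the case $d(a),d(b)<r$. The gap cannot lie outside the convex hull of the atoms of $G$, since its outer endpoint would then have $d\ge r$. So it lies between consecutive atoms $x'<x''$ of $G$. Since $x''-a\ge r$ and $b-x'\ge r$, we must have $a-x'<r$ and $x''-b<r$. Thus $r\le x''-x'<3r$.

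Take $y=(x'+x'')/2$. We have $d(x),d(y)\ge r/2$ and $|x-y|\le3r/2$. Hence $|x-x_j|\asymp|y-x_j|$ for all $j$. Now apply Lemma 6(b), and also Lemma 5(c) with the polynomial $PQ$ of Lemma 7. They give
$$|D|\lesssim\min\Big\{\Lambda(x),\frac{\varepsilon r}{P(x)^2}\Big\}\asymp\min\Big\{\Lambda(y),\frac{\varepsilon d(y)}{P(y)^2}\Big\}\le M(y).$$
This proves (4) and part (a).

### Lower bound

Choose $x\in\Theta$ with $d(x)M(x)^{1/p}\ge\rho_p(G,\varepsilon)/2$, and put $d=d(x)$. We construct $H\in\mathcal G_k$ with
$$m(G,H)\lesssim\varepsilon\qquad\text{and}\qquad W_p(G,H)\gtrsim d\,M(x)^{1/p}.$$
Let $\pi:\mathbb R\to\Theta$ be the nearest-point projection.

**Case 1: the skeleton is not full.** The interval $\Theta\cap[x-d/2,x+d/2]$ has length at least $d/2$. So it contains a point $y$ that is at distance at least $d/(8k)$ from every atom of $G$ and that can be prescribed as a quadrature node. We have $\Lambda(y)\asymp\Lambda(x)$.

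Let $H_0$ be the quadrature of $\mu$ with node $y$, and let $H$ be the image of $H_0/(1+\varepsilon)$ under $\pi$. Then $H\in\mathcal G_k$. By Lemma 6(a), $H(\{y\})\gtrsim\Lambda(x)$. Hence $W_p(G,H)\gtrsim d\,\Lambda(x)^{1/p}$.

To bound the moments, let $q(t)=t^{k-1-|J|}P(t)$, which is monic of degree $k-1$. By (3),
$$\langle H_0,q^2\rangle=\langle\mu,q^2\rangle\lesssim\varepsilon .$$
For $|t|>1$ we have $|t-x_j|\ge\eta|t|$. Therefore $\int_{|t|>1}t^{2k-2}\,dH_0\lesssim\varepsilon$. It follows that the moments of $H$ and $G$ of order at most $2k-2$ differ by $O(\varepsilon)$.

For the last moment, we use that both measures live on $\Theta$:
$$|\langle H-G,tq^2\rangle|\le\langle H+G,q^2\rangle\le2\langle G,q^2\rangle+O(\varepsilon)\lesssim\varepsilon .$$
The polynomial $tq^2$ is monic of degree $2k-1$ with bounded coefficients. So $m(G,H)\lesssim\varepsilon$.

**A curve of alternatives for a full skeleton.** In the remaining cases we change only the moment of order $2k-1$. This is the Prony curve of the super-resolution literature [13]. For $\sigma\ne0$, put
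$$Q=P\cdot(1-\sigma T).$$
This is a monic polynomial of degree $k$. Since $T'=-V<0$, the equation $T=1/\sigma$ has one solution between each two consecutive atoms of $G$. It has one more outside their convex hull, at distance at most $k|\sigma|$ from it. These solutions $y_1,\dots,y_k$ are the roots of $Q$.

For $R=PQ$, direct differentiation gives
$$R'(y_i)=\sigma P(y_i)^2V(y_i)=\frac{\sigma\varepsilon}{\Lambda(y_i)},\qquad R'(x_j)=-\sigma\tau_jP'(x_j)^2=-\frac{\sigma\varepsilon}{w_j}.$$
So the positive measure $H_\sigma=\sum_i\Lambda(y_i)\delta_{y_i}$ satisfies
$$H_\sigma-G=\sigma\varepsilon\sum_{R(z)=0}\frac{\delta_z}{R'(z)} .$$
The sum is the divided difference at $2k$ distinct points. Therefore
$$\langle H_\sigma-G,t^j\rangle=0\quad(0\le j\le2k-2),\qquad \langle H_\sigma-G,t^{2k-1}\rangle=\sigma\varepsilon. \tag{5}$$
In particular, $H_\sigma$ is a probability measure.

**Case 2: the skeleton is full and $x$ is active.** Take $\sigma=1/T(x)$, so that $|\sigma|\le1$. Then $H_\sigma$ has mass $\Lambda(x)$ at $x$.

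At most one atom $y$ of $H_\sigma$ lies outside $\Theta$. Such an atom satisfies $|y|\le k+1$ and $|P(y)|\ge\eta^k$. By the Cauchy–Schwarz inequality,
$$V(y)\ge \frac{T(y)^2}{\sum_j\tau_j}\ge\frac1k .$$
Its mass $\Lambda(y)$ is therefore $O(\varepsilon)$.

Let $H$ be the image of $H_\sigma$ under $\pi$. By (5), $m(G,H)\lesssim\varepsilon$. Since $x$ is at distance $d$ from the support of $G$, we get $W_p(G,H)\ge d\,\Lambda(x)^{1/p}$.

**Case 3: the skeleton is full and $x$ is a midpoint that is not active.** Take
$$\sigma=\frac{\eta}{4k(1+dV(x))},\qquad H=H_\sigma .$$
Since $k\sigma<\eta$, all atoms of $H$ lie in $\Theta$. By (5), $m(G,H)=\sigma\varepsilon\le\varepsilon$.

On $I=[x-d/2,x+d/2]$ we have $V\le4V(x)$. Hence $|T|\le1+2dV(x)$ and $|\sigma T|\le1/2$ on $I$. So $I$ contains no atom of $G$ or $H$, and $|R(x)|\le\frac32P(x)^2$.

The gap that contains $I$ has length $r\in[d,2d]$, and $x$ is at distance at least $d/2\ge r/4$ from its ends. By (5), the two-sided form of Lemma 5(b) applies:
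$$|D|\asymp\frac{r\sigma\varepsilon}{|R(x)|}\gtrsim\frac{\varepsilon d}{P(x)^2(1+dV(x))}\ge\frac{M(x)}2 .$$
Lemma 5(a) completes the proof. ∎

## 5. Proof of Theorem 1

Comparisons of the following kind appear in [3, 4]. We include a short proof.

**Lemma 8.** Let $G,H\in\mathcal G_k$. Under (I), $m(G,H)\lesssim\|F_G-F_H\|_\infty$. Under (S),
$$\int\frac{(f_G-f_H)^2}{f_H}\,dx\lesssim m(G,H)^2 .$$

*Proof.* Choose distinct points $z_1,\dots,z_{2k}\in\Theta$ that include both supports. Put $a_j=\langle G-H,\prod_{i\le j}(t-z_i)\rangle$. Then $a_0=0$. Also $\max_{j\le 2k-1}|a_j|\asymp m(G,H)$, since the change of basis is unitriangular with bounded entries.

Newton's interpolation formula gives, for any function $\varphi$,
$$\langle G-H,\varphi\rangle=\sum_{j=1}^{2k-1}a_j\,\varphi[z_1,\dots,z_{j+1}]. \tag{6}$$
By the Hermite–Genocchi formula, the divided difference $\varphi[z_1,\dots,z_{j+1}]$ is the average of $\varphi^{(j)}(\sum_i t_iz_i)/j!$ over $(t_i)$ in the standard simplex.

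Take $\varphi(\theta)=F(\cdot,\theta)$. Its divided differences extend continuously, in supremum norm, to all $z\in\Theta^{2k}$. At every such $z$, with repetitions allowed, the differences of orders $0,\dots,2k-1$ are an invertible linear transform of the Hermite data of $\varphi$ at $z$. By (I), they are linearly independent. So the norm of the right side of (6) has a positive minimum on the compact set $\{z\in\Theta^{2k},\ \max|a_j|=1\}$. This proves the first claim.

Now take $\varphi(\theta)=f(x,\theta)$. By Jensen's inequality, $1/f_H\le\int f(\cdot,\theta')^{-1}\,dH(\theta')$. So (S) bounds the norm of $\partial^j_\theta f(\cdot,\theta)$ in $L^2(dx/f_H)$, uniformly in $\theta$ and $H$. Minkowski's inequality applied to (6) proves the second claim. ∎

*Proof of Theorem 1(a).* The Dvoretzky–Kiefer–Wolfowitz inequality [14] gives
$$\mathbb P_{G'}(\|F_n-F_{G'}\|_\infty>\varepsilon_n)\le2e^{-2n\varepsilon_n^2}=2\alpha^2\le\alpha .$$
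Outside this event, $\mathcal C_n$ contains $G'$, and therefore also $\widehat G_n$. Every $H\in\mathcal C_n$ then satisfies $\|F_H-F_G\|_\infty\le3\varepsilon_n$, so $m(G,H)\lesssim\varepsilon_n$ by Lemma 8. Apply Theorem 2(a) with $\varepsilon=K\varepsilon_n$ and $K$ large, and use the triangle inequality. ∎

*Proof of Theorem 1(b).* Take $H$ from Theorem 2(b) with $\varepsilon=\kappa\varepsilon_n$, and put $r=W_p(G,H)$. For small $\kappa$, Lemma 8 gives
$$\int\frac{(f_G-f_H)^2}{f_H}\,dx\le\frac{\varepsilon_n^2}3 .$$
In particular, $H\in\mathcal N_n(G)$. By the Cauchy–Schwarz inequality, every event $A$ with $\mathbb P_H(A)\le\alpha$ satisfies
$$\mathbb P_G(A)\le\big(\alpha(1+\varepsilon_n^2/3)^n\big)^{1/2}\le\alpha^{1/3}\le\tfrac12 . \tag{7}$$

For an estimator, let $A=\{W_p(\widetilde G,H)\ge r/2\}$. Either $\mathbb P_H(A)>\alpha$, or (7) shows that $W_p(\widetilde G,G)\ge r/2$ with $\mathbb P_G$-probability at least $1/2>\alpha$.

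For a confidence set, let $A$ be the event that it misses $H$. By (7), the set contains both $G$ and $H$ with $\mathbb P_G$-probability at least $1-\alpha-1/2\ge3/8$. ∎

## 6. Proof of Theorem 3

Let $x_i$ be a skeleton atom nearest to $x$. Put $t=|x-x_i|>0$ and $d_{ij}=|x_i-x_j|$. For $j\ne i$,
$$\max(t,d_{ij}/2)\le|x-x_j|\le t+d_{ij}.$$
Consequently
$$\frac{w_i}{\Lambda(x)}\asymp\prod_{j\ne i}\Big(1+\frac t{d_{ij}}\Big)^2\cdot\Big[1+\frac{t^2}{\tau_i}\Big(\chi+\sum_{j\ne i}\frac{\tau_j}{(t+d_{ij})^2}\Big)\Big].$$
Since $(1+t/d_{ij})^2/(t+d_{ij})^2=d_{ij}^{-2}$ and $s_i\le d_{ij}$, this gives
$$\Lambda(x)\lesssim\frac{w_i}{1+t^2/s_i^2},\qquad\text{and}\qquad\Lambda(x)\asymp w_i\ \text{ if }t\le s_i. \tag{8}$$
Also $|(x-x_j)^{-1}-(x_i-x_j)^{-1}|\le2t/d_{ij}^2$. Hence
$$\Big|T(x)-b_i-\frac{\tau_i}{x-x_i}\Big|\le\frac{2t\tau_i}{s_i^2}. \tag{9}$$

**Upper bound, skeleton not full.** Let $H$ be any probability measure on $\Theta$ with $m(G,H)\le c\varepsilon$. Lemma 6(b) and (8) give
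$$W_1(G,H)=\int_\Theta|(G-H)((-\infty,x])|\,dx\lesssim\int_\Theta\Lambda(x)\,dx\lesssim\sum_{i\in J}w_is_i\lesssim\rho^* ,$$
where the integrals are with respect to Lebesgue measure.

**Upper bound, full skeleton.** The same set is a skeleton at level $\varepsilon/4$. Passing to that level leaves $\Lambda$ unchanged, and the active set becomes $\{|T|\ge4\}$, where $T$ still refers to level $\varepsilon$. By Theorem 2(a), it suffices to prove $\rho_1(G,\varepsilon/4)\lesssim\rho^*(G,\varepsilon)$.

By (8),
$$t\Lambda(x)\lesssim w_i\min(t,s_i^2/t)\le w_is_i .$$
This suffices if $|b_i|\ge1$. If $|b_i|<1$, we also need the bound $w_i\tau_i$ at the points that enter the supremum.

* If $|T(x)|\ge4$, then (9) gives $\tau_i/t+2t\tau_i/s_i^2\ge3$. So $\min(t,s_i^2/t)\le\tau_i$.
* If $x$ is any other midpoint, its contribution is at most $\varepsilon t^2/P(x)^2\lesssim\varepsilon/P'(x_i)^2=w_i\tau_i$.

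**Lower bound.** By Theorem 2(b), it suffices to prove $\rho^*(G,\varepsilon)\lesssim\rho_1(G,\varepsilon)$. Fix $i\in J$ and take $t=\eta r_i/2$. Since $r_i\le s_i\le2$, we have $t\le\min(\eta,s_i/2)$. So both points $x_i\pm t$ lie in $\Theta$ and have $x_i$ as a nearest skeleton atom. By (8), $\Lambda(x_i\pm t)\asymp w_i$.

One of these points is active. This is automatic if the skeleton is not full. Otherwise, choose the sign to agree with that of $b_i$. Then (9) gives
$$|T(x_i\pm t)|\ge|b_i|+\frac{\tau_i}{2t}\ge1,$$
because either $|b_i|\ge1$ or $2t\le r_i\le\tau_i$. Thus $\rho_1\gtrsim w_ir_i$.

So Theorem 2 holds with $\rho^*$ in place of $\rho_1$. The proof of Theorem 1 used no other property of the rate. ∎

## 7. Proof of Theorem 4

Call the $k_0$ atoms in the definition of $\mathcal S(\gamma,w)$ *marked*. For any $x$, at least $k_0-1$ marked atoms are at distance at least $\gamma/2$ from $x$. Since $W_p$ increases with $p$, we may prove each upper bound for some $p\ge2\ell+1$, and each lower bound for $p=1$.

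**Upper bound, third line.** At the centre $x$ of a gap, $|R(x)|\ge(r/2)^{2k}$. Lemma 5 gives the known inequality
$$W_{2k-1}(G,H)^{2k-1}\lesssim m(G,H). \tag{10}$$

**Upper bound, first line.** Suppose $H$ had no atom within distance $\gamma/4$ of some marked atom. Then $W_{2k-1}^{2k-1}\ge w(\gamma/4)^{2k-1}$. This contradicts (10) when $u\le cw$ and $c$ is small.

So each of $G$ and $H$ has at least $k_0-1$ atoms at distance at least $\gamma/4$ from the centre of any given gap. Each has at most $\ell+1$ further atoms, all at distance at least $r/2$. Apply Lemma 5(c) to the product of the two node polynomials:
$$|D|\lesssim \frac{r\delta}{r^{2\ell+2}\gamma^{2k_0-2}}.$$
By Lemma 5(a), $W_{2\ell+1}^{2\ell+1}\lesssim\delta/\gamma^{2k_0-2}=\gamma^{2\ell+1}u$.

**Upper bound, second line.** We use Theorem 2(a) with $\varepsilon$ a large constant multiple of $\delta$. Order the skeleton atoms by their distance from $x$. The first $\ell+1$, or all of them if there are fewer, are at distance at least $d(x)$. The others are at distance at least $\gamma/2$.

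If the skeleton is not full, there are at most $k_0-2$ others, and $V\ge1$. So
$$M(x)\le\frac{\varepsilon}{P(x)^2}\lesssim\frac{\varepsilon}{d(x)^{2\ell+2}\gamma^{2k_0-4}} .$$

If the skeleton is full, put $d^+=\max_j|x-x_j|$. At an active point, some $j$ has $\tau_j/|x-x_j|\ge1/k$, and so $V(x)\ge1/(kd^+)$. Thus, at active points and midpoints alike,
$$M(x)\le\frac{k\varepsilon d^+}{P(x)^2}\lesssim\frac{\varepsilon}{d(x)^{2\ell+2}\gamma^{2k_0-3}} .$$
The last step uses that the farthest atom is not among the first $\ell+1$, since $k_0\ge2$.

In both cases $\rho_{2\ell+2}^{2\ell+2}\lesssim\delta/\gamma^{2k_0-3}=\gamma^{2\ell+2}u$.

**Lower bounds.** First let $u\le1$. For $0<r\le\gamma$ and $v\in[w,1/k]$, define $G$ as follows. Put mass $v$ at each of the *outer* atoms $-\gamma,\dots,-(k_0-1)\gamma$. Share the remaining mass equally among the *inner* atoms $0,r,\dots,\ell r$. Each inner atom has mass at least $1/k$. So $G\in\mathcal S(\gamma,w)$, and $G$ is $\frac12$-interior if $\gamma_0$ is small.

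Let $\varepsilon$ be a small constant multiple of $\delta$. By Theorem 3, $\Omega_1(\delta)\gtrsim\rho^*(G,\varepsilon)$. When $J$ contains all the atoms,
$$\tau_{\rm inner}\asymp\gamma u\,(\gamma/r)^{2\ell},\qquad\tau_{\rm outer}\asymp\gamma u/v .$$
In both choices below these numbers are $O(\gamma)$. So this $J$ is a skeleton once $\gamma_0$ is small. Let $x_i$ be the rightmost atom.

* *First line.* Take $v=1/k$ and $r=\gamma u^{1/(2\ell+1)}$. Then $\tau_{\rm inner}\asymp r$ and $\tau_{\rm outer}\lesssim r$. Hence $s_i\gtrsim r$, and $\rho^*\ge w_i\min(s_i,\tau_i)\gtrsim r$. This holds for all $u\le1$.
* *Second line.* Take $v=u/B$ with $B\ge k$, and $r=\gamma u^{1/(2\ell+2)}$. Then $v\in[w,1/k]$, $\tau_{\rm inner}\asymp r^2/\gamma$ and $\tau_{\rm outer}\asymp B\gamma$. All terms of $b_i$ are positive, so $b_i\gtrsim B$. Fix $B$ so large that $b_i\ge1$, and then fix $\gamma_0$. Since $s_i^{-2}\lesssim B/r^2$, we get $\rho^*\ge w_is_i\gtrsim r$.

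Finally, let $u\ge1$ and put $\gamma'=\delta^{1/(2k-1)}\in[\gamma,\gamma_0]$. Then $\mathcal S(\gamma',w)\subset\mathcal S(\gamma,w)$. The first construction, with $\gamma'$ in place of $\gamma$, gives $\Omega_1(\delta)\gtrsim\gamma'=\gamma u^{1/(2k-1)}$. ∎

## 8. Scope

The parameter is one-dimensional, as in [1], and we have not tracked the dependence of the constants on $k$. The upper bounds hold for every $G\in\mathcal G_k$. The lower bounds require the atoms of $G$ to stay a fixed distance from the ends of $\Theta$. Assumption (S) is global on $\Theta$, whereas the integrability condition of [1] is local. We use a global condition because the hardest alternative may place an atom far from all atoms of $G$.
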